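\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\T}{\mathscr{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\allowdisplaybreaks

\title{A Short Proof that the Fixed Fraction Policy is Universally Near Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit online power control for a transmitter that stores i.i.d.\ energy
arrivals in a finite battery. Shaviv and \"Ozg\"ur proved that spending a fixed
fraction of the stored energy in each slot comes within
$\frac{1}{2\ln2}\approx0.72$ bits, and within a factor of two, of the optimal
throughput. We give a short and self-contained proof of their theorem. A single
induction shows that every non-decreasing concave function has at least as large
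an expectation at the battery level as at a uniformly distributed level. The two
constants then appear as the integrals of $\frac12\log u$ and of $u$ over
$[0,1]$. The proof needs no reduction to Bernoulli arrivals, no value functions
and no renewal theory, and it gives the bounds at every finite horizon.
\end{abstract}

\section{Introduction}

A transmitter powered by its environment has to decide how much energy to spend
before it knows how much more will arrive. Energy spent now may be missed later,
while energy kept in a finite battery leaves less room for the next arrival. The
best compromise solves a Markov decision problem, which depends on the whole
arrival distribution and is rarely explicit.

Shaviv and \"Ozg\"ur~\cite{SO} showed that a very simple rule is always nearly as
good. Building on the work of Dong, Farnia and \"Ozg\"ur on Bernoulli
arrivals~\cite{DFO}, they introduced the Fixed Fraction Policy, which needs only
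the battery size and the mean of the clipped arrivals. Their main theorem bounds
its loss, both additively and multiplicatively, by constants that depend on no
parameter of the system.

The proof in~\cite{SO} evaluates the policy under Bernoulli arrivals and then
shows that these arrivals are the least favorable. The same plan underlies the
extensions to concave utilities~\cite{ABU}, to distortion minimization~\cite{AU}
and to block i.i.d.\ arrivals~\cite{SOblock}, as well as the analysis of maximin
optimal policies~\cite{YC} and of general linear policies~\cite{GDYC}. This line
of work is surveyed in~\cite{YCbook}.

The purpose of this paper is to prove the theorem without passing through the
Bernoulli case. We compare the battery level directly with a uniform random
variable. It turns out that in every slot the expected rate of the policy is at
least
\[
\int_0^1\frac12\log(1+\gamma\mu u)\,du,
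\]
where $\gamma$ is the channel gain and $\mu$ is the mean clipped arrival. This is
the rate of a transmitter whose power is uniform on $[0,\mu]$, and both
guarantees can be read off from it. The entire proof is
Section~\ref{sec:proof}. The appendices contain complements that the proof does
not use.

\section{System Model}
\label{sec:model}

We use the model and notation of~\cite{SO}, and write $\log$ for the binary
logarithm and $\ln$ for the natural one. The energy arrivals $E_1,E_2,\ldots$ are
non-negative and i.i.d.\ with $\E[E_t]>0$, and the battery has size $\bar B>0$.
In slot $t$ the battery holds $b_t$, and an admissible online policy $\mathbf g$
spends an amount $g_t\in[0,b_t]$ determined by $E_1,\ldots,E_t$. The battery
evolves as
\begin{equation}
b_1=\bar B,\qquad b_{t+1}=\min\{b_t-g_t+E_{t+1},\bar B\}.
\label{eq:battery}
\end{equation}
Starting from a full battery is the convention of~\cite{SO}. It has no effect on
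our long-term bounds (Appendix~\ref{app:initial}).

Over an AWGN channel with gain $\gamma>0$, the throughput of $\mathbf g$ in the
first $n$ slots is
\[
\T_n(\mathbf g)=\frac1n\sum_{t=1}^n\E\left[\frac12\log(1+\gamma g_t)\right].
\]
The optimal throughput $\Theta$ is the supremum of $\liminf_n\T_n(\mathbf g)$
over admissible policies. Put
\[
\mu=\E[\min\{E_t,\bar B\}],\qquad q=\mu/\bar B\in(0,1].
\]
The \emph{Fixed Fraction Policy} is $g_t=qb_t$.

\section{Preliminary Discussion}
\label{sec:prelim}

The argument of~\cite{SO} has three parts. First, the law of large numbers for
regenerative processes and Fatou's lemma turn the throughput under Bernoulli
arrivals into an average over an epoch of geometric length. Second, this average
is estimated in two ways, and each estimate is optimized over $q$. Third, an
induction on the horizon compares the value functions for general and for
Bernoulli arrivals, while also keeping track of monotonicity and concavity in
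the initial battery level. We replace these parts by one induction and two
elementary integrals.

To see where the uniform distribution comes from, take $\bar B=1$ and suppose
that the battery level is uniform on $[0,1]$. After transmission it is uniform on
$[0,1-q]$. For a concave reward, an arrival of mean $q$ is at least as good as a
full recharge that occurs with probability $q$. Such a recharge leaves density
$1$ on $[0,1-q]$ and an atom of mass $q$ at the point $1$. This is the uniform
distribution again, except that its top portion has been pushed up to $1$. So a
battery that is at least as good as uniform stays that way.

The comparison of an arrival with a full recharge is the chord inequality for
concave functions, often called the Edmundson--Madansky inequality. It appears as
\cite[Lemma~2]{SO}, and we reprove the case we need in one line. The two scalar
inequalities in Section~\ref{subsec:gaps} are also taken from~\cite{SO}.
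Comparing distributions through non-decreasing concave functions, and propagating
such a comparison along a Markov chain, are standard techniques~\cite{MS}. A
second-order comparison with the uniform law occurs for a different storage model
in~\cite{Whitt}. What we add is the observation that, for this policy, the uniform
law supplies an induction hypothesis that reproduces itself for every $q$.

\section{Main Result}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let the arrivals be i.i.d.\ and non-negative, and let $\mathbf g$ be the Fixed
Fraction Policy. For every $n\geq1$,
\begin{equation}
\T_n(\mathbf g)\geq\int_0^1\frac12\log(1+\gamma\mu u)\,du.
\label{eq:integral}
\end{equation}
Consequently,
\begin{align}
\T_n(\mathbf g)&\geq\frac12\log(1+\gamma\mu)-\frac1{2\ln2},
\label{eq:additive}\\
\T_n(\mathbf g)&\geq\frac12\cdot\frac12\log(1+\gamma\mu).
\label{eq:multiplicative}
\end{align}
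\end{theorem}

Taking $\liminf_n$ in \eqref{eq:additive} and \eqref{eq:multiplicative} gives
\cite[Theorem~2]{SO}. The constant printed there as $0.72$ is the rounded value
of $\frac1{2\ln2}=0.7213\ldots$, which is the constant derived in that paper and
the one used when the theorem is restated in~\cite[Theorem~1]{SOblock}.

No policy achieves a long-term throughput above $\frac12\log(1+\gamma\mu)$
(Appendix~\ref{app:upper}), so we also recover the approximation of $\Theta$
from~\cite{SO}.

\begin{corollary}\label{cor}
With $C=\frac12\log(1+\gamma\mu)$,
\[
\max\left\{C-\frac1{2\ln2},\ \frac C2\right\}\leq\Theta\leq C.
\]
\end{corollary}

Nothing is lost by comparing with the uniform distribution. In
Appendix~\ref{app:tight} we check that \eqref{eq:integral} is the best bound for
this policy that depends on $\gamma\mu$ alone. In particular, neither constant in
Theorem~\ref{thm:main} can be improved, and $\frac1{2\ln2}$ cannot literally be
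replaced by $0.72$.

\section{Lower Bounding the Throughput: Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Measure energy in units of the battery size, by setting $x_t=b_t/\bar B$ and
$z_t=\min\{E_t/\bar B,1\}$. Both lie in $[0,1]$, and $\E[z_t]=q$. Under the Fixed
Fraction Policy $g_t=\mu x_t$, and \eqref{eq:battery} becomes
\begin{equation}
x_1=1,\qquad x_{t+1}=\min\{(1-q)x_t+z_{t+1},1\},
\label{eq:x}
\end{equation}
where $z_{t+1}$ is independent of $x_t$.

\subsection{The Battery is at Least as Good as Uniform}

\begin{proposition}\label{prop:uniform}
For every $t\geq1$ and every non-decreasing concave $f:[0,1]\to\mathbb R$,
\[
\E[f(x_t)]\geq\int_0^1f(u)\,du.
\]
\end{proposition}

\begin{proof}
The claim holds for $t=1$, since $f(1)$ is the maximum of $f$. Suppose that it
holds at time $t$ for all such $f$, and write $y=(1-q)x_t$ and $z=z_{t+1}$. The
number $z+(1-z)y$ is at most $y+z$ and at most $1$, so it is at most $x_{t+1}$.
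As $f$ is non-decreasing and concave,
\begin{equation}
f(x_{t+1})\geq zf(1)+(1-z)f(y).
\label{eq:chord}
\end{equation}
Taking expectations,
\begin{align}
\E[f(x_{t+1})]
&\overset{\text{(i)}}{\geq}qf(1)+(1-q)\,\E[f((1-q)x_t)]\label{eq:step}\\
&\overset{\text{(ii)}}{\geq}qf(1)+(1-q)\int_0^1f((1-q)u)\,du\nonumber\\
&=qf(1)+\int_0^{1-q}f(u)\,du\nonumber\\
&\overset{\text{(iii)}}{\geq}\int_0^1f(u)\,du.\nonumber
\end{align}
Here (i) holds because $z$ has mean $q$ and is independent of $y$; (ii) is the
induction hypothesis for the non-decreasing concave function
$u\mapsto f((1-q)u)$; and (iii) holds because $f\leq f(1)$ on $[1-q,1]$.
\end{proof}

\subsection{Additive and Multiplicative Gaps}
\label{subsec:gaps}

The rate in slot $t$ is $r(x_t)$, where $r(u)=\frac12\log(1+\gamma\mu u)$ is
increasing and concave. Applying Proposition~\ref{prop:uniform} to $r$ and
averaging over $t=1,\ldots,n$ gives \eqref{eq:integral}. For $0<u\leq1$ we have
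\begin{equation}
r(u)\geq r(1)+\tfrac12\log u,\qquad r(u)\geq u\,r(1),
\label{eq:scalar}
\end{equation}
the first because $1+\gamma\mu u\geq(1+\gamma\mu)u$, and the second by concavity
and $r(0)=0$. Since
\[
\int_0^1\tfrac12\log u\,du=-\frac1{2\ln2},\qquad\int_0^1u\,du=\frac12,
\]
integrating \eqref{eq:scalar} gives \eqref{eq:additive} and
\eqref{eq:multiplicative}.\hfill$\square$

\section{Conclusion}

Both guarantees for the Fixed Fraction Policy follow from one property of the
battery: its level dominates the uniform distribution in the increasing concave
order. This also explains the two constants, which come from the mean and the
mean logarithm of a uniform random variable.

The argument uses little of the model. Proposition~\ref{prop:uniform} applies to
any non-decreasing concave utility that vanishes at zero, and so gives the factor
$\frac12$ of~\cite[Theorem~1]{ABU} as well. Moreover, the right side of
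\eqref{eq:chord} is affine and non-decreasing in $z$, so step (i) needs only
$\E[z_{t+1}\mid x_t]\geq q$. The lower bounds of Theorem~\ref{thm:main} therefore
hold, with $\mu=q\bar B$, for any arrival process satisfying this condition,
whether or not it is independent or stationary.

\appendices

\section{Upper Bound: Proof of Corollary~\ref{cor}}
\label{app:upper}

The lower bound is Theorem~\ref{thm:main}. For the upper bound we recall the
standard argument, as in~\cite[Proposition~2]{SO}. Any admissible policy
satisfies $g_t\leq b_t-b_{t+1}+\min\{E_{t+1},\bar B\}$ by \eqref{eq:battery}.
Summing over $t$ gives $\sum_{t=1}^n\E[g_t]\leq\bar B+n\mu$. By Jensen's
inequality,
\[
\T_n(\mathbf g)\leq\tfrac12\log\big(1+\gamma(\mu+\bar B/n)\big),
\]
and the right side tends to $C$.\hfill$\square$

\section{Arbitrary Initial Battery Level}
\label{app:initial}

Let $x_t'$ follow the recursion in \eqref{eq:x} with the same arrivals and any
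$x_1'\in[0,1]$. Each step shrinks distances by a factor of at least $1-q$, so
$|x_t-x_t'|\leq(1-q)^{t-1}$. Since $r$ is Lipschitz, the two $n$-slot throughputs
differ by $O(1/n)$. Hence $\liminf_n\T_n(\mathbf g)$ is the same for all initial
levels.

\section{Bernoulli Arrivals and Tightness}
\label{app:tight}

The facts in this appendix are included to show that the short proof gives up
nothing. The tightness of the two constants is known. See~\cite{GDYC}, which also
studies the limit $q\to0$ and refers to~\cite[Sec.~3.4.2]{YCbook} for a
consolidated proof; we have not consulted the full text of the latter.

Let $0<q<1$ and $u_k=(1-q)^k$. Iterating \eqref{eq:step}, starting with $f=r$,
gives
\begin{equation}
\E[r(x_t)]\geq\sum_{k=0}^{t-2}qu_k\,r(u_k)+u_{t-1}\,r(u_{t-1}).
\label{eq:iterate}
\end{equation}
If $E_t$ equals $\bar B$ with probability $q$ and $0$ otherwise, then
\eqref{eq:chord} is an equality, and so is \eqref{eq:iterate}. Thus Bernoulli
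arrivals are the least favorable, as shown in~\cite{SO}, and their long-term
throughput is
\[
S=\sum_{k=0}^\infty qu_k\,r(u_k).
\]
Inserting \eqref{eq:scalar} in this series recovers the finer estimates
$S\geq r(1)-\frac{1-q}{2q}\log\frac1{1-q}$ and $S\geq\frac{r(1)}{2-q}$
of~\cite{SO}.

Since $u_k-u_{k+1}=qu_k\leq q$, the series $S$ is an upper Riemann sum for $r$,
and
\begin{equation}
0\leq S-\int_0^1r(u)\,du
\leq q\sum_{k=0}^\infty\big(r(u_k)-r(u_{k+1})\big)=q\,r(1).
\label{eq:riemann}
\end{equation}
Fix $s=\gamma\mu$, and let $q\to0$ with $\bar B=\mu/q$. By \eqref{eq:riemann},
$S$ tends to the right side of \eqref{eq:integral}, which equals
\[
\int_0^1r(u)\,du=\Big(1+\frac1s\Big)\frac12\log(1+s)-\frac1{2\ln2}.
\]
Its distance from $\frac12\log(1+s)$ tends to $\frac1{2\ln2}$ as $s\to\infty$,
and its ratio to $\frac12\log(1+s)$ tends to $\frac12$ as $s\to0$. Hence
\eqref{eq:integral}, \eqref{eq:additive} and \eqref{eq:multiplicative} are all
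tight. For example, $s=10^4$ and $q=10^{-5}$ give
$\frac12\log(1+s)-S>0.7205$.

\end{document}
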